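# Edge extrema of $K_{s,t}$-minor free graphs: the second-order term and the case $s=4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum spectral radius of $K_{s,t}$-minor free graphs of large order is known by the work of Tait and of Zhai and Lin, but their maximum size is much less understood. Let $d(s,t)$ be the supremum of their average degrees. Kostochka and Prince proved that $d(s,t)\le t+8s\log_2s$ when $t/\log_2t\ge1000s$. In this paper, we show that
$$d(s,t)=t+(\beta+o(1))\,s\ln\frac{s}{\ln t},\qquad \beta=2\int_0^{1/2}\frac{dx}{\ln(1/x)}=0.7573\ldots,$$
throughout the range $s\ln s=o(t)$, $\ln t=o(s)$. We also find the order of $d(s,t)-t$ whenever $t\ge Cs\ln t$. Finally, for large $t$, we prove the sharp bound $\frac12(t+5)(n-3)+3$ on the size of an $n$-vertex $K_{4,t}$-minor free graph. This settles the first of two cases left open by Chudnovsky, Reed and Seymour.

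## 1. Introduction

A graph $H$ is a *minor* of $G$ if some subgraph of $G$ can be contracted to $H$. Otherwise, $G$ is *$H$-minor free*. The Turán problem for minors asks how many edges an $H$-minor free graph can have. Kostochka [5] and Thomason [17] showed that the largest average degree of a $K_r$-minor free graph has order $r\sqrt{\ln r}$, and Thomason [18] found the leading constant. Myers and Thomason [12] extended this result to dense graphs $H$. Their theorem does not give the asymptotics for very unbalanced complete bipartite graphs.

For complete bipartite minors, the spectral version of the problem has been solved. Let $\nabla$ denote the join. Extending a result of Nikiforov [13], Tait [16] proved that $K_{s-1}\nabla pK_t$ has the maximum spectral radius among $K_{s,t}$-minor free graphs of large order $n=pt+s-1$. Zhai and Lin [20] determined the extremal graphs for all large $n$, and pointed out that these need not have the maximum size. We study the corresponding edge problem. Let $d(s,t)$ be the supremum of the average degrees of $K_{s,t}$-minor free graphs. The graph $K_{s-1}\nabla pK_t$ has
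$$\tfrac12(t+2s-3)(n-s+1)+\tbinom{s-1}{2}\tag{1}$$
edges, and so $d(s,t)\ge t+2s-3$.

**Problem 1.1.** *How large is $d(s,t)$? For which $s$ is (1) an upper bound on the size of $K_{s,t}$-minor free graphs?*

The bound (1) was proved for $s=2$ by Myers [11] for large $t$, and by Chudnovsky, Reed and Seymour [2] for all $t$. Kostochka and Prince [7] proved it for $s=3$ and $t\ge6300$. As recorded in [2], it fails for $s\ge6$, while the cases $s=4,5$ were left open.

For general $s$, Kühn and Osthus [9] showed that $d(s,t)=(1+o(1))t$ when $s=o(t/\ln t)$. Wales [19] obtained the leading term when $s$ is much larger than $t/\ln t$. The best known estimates for $d(s,t)-t$ are the following, where $K^*_{s,t}=K_s\nabla tK_1$.

**Theorem 1.1** (Kostochka and Prince [6, 8]). *Let $s\ge2$.*

*(i) If $t>(180s\log_2s)^{1+6s\log_2s}$, then $t+3s-5\sqrt s\le d(s,t)\le t+3s$.*

*(ii) If $t/\log_2t\ge1000s$, then every graph of average degree at least $t+8s\log_2s$ has a $K^*_{s,t}$-minor.*

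When $t$ is subexponential in $s$, these results leave even the order of $d(s,t)-t$ undecided. Our main theorem determines this difference asymptotically.

**Theorem 1.2.** *Let $s\to\infty$, $s\ln s=o(t)$ and $\ln t=o(s)$. Then*
$$d(s,t)=t+(\beta+o(1))\,s\ln\frac{s}{\ln t},\qquad\text{where }\ \beta=2\int_0^{1/2}\frac{dx}{\ln(1/x)}=0.7573\ldots$$

The order of magnitude can be given without any upper restriction on $t$.

**Theorem 1.3.** *There are absolute constants $c,C>0$ such that, if $s,t\ge2$ and $t\ge Cs\ln t$, then*
$$cs\ln\Big(2+\frac s{\ln t}\Big)\le d(s,t)-t\le Cs\ln\Big(2+\frac s{\ln t}\Big).$$

Thus the logarithm in Theorem 1.1(ii) is necessary. Moreover, within this range, the bound $t+3s$ can hold only when $t$ is at least exponential in $s$. Since $K^*_{s,t}$ is a minor of $K_{s,t+s}$, both theorems remain true when the excluded minor is any graph $H$ with $K_{s,t}\subseteq H\subseteq K^*_{s,t}$. This includes every complete multipartite graph of order $s+t$ with a part of size $t$.

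We also settle the first open case of the second question in Problem 1.1.

**Theorem 1.4.** *Let $t$ be sufficiently large, and let $G$ be a $K_{4,t}$-minor free graph of order $n\ge3$. Then $e(G)\le\frac12(t+5)(n-3)+3$. Equality holds for $K_3\nabla pK_t$.*

Hence, for $s=4$, large $t$ and $t\mid n-3$, the spectral extremal graph also has the maximum size. The case $s=5$ remains open.

We first reduce all three theorems to graphs with only slightly more than $t$ vertices. This step builds on the use of minor-minimal graphs and small dense subgraphs in [6, 8, 9]. The constant $\beta$ comes from an inequality for each level of the degree sequence of the complement, and from an inhomogeneous random graph that makes these inequalities asymptotically tight together. Random graphs have been used to exclude minors since [1], and random bipartite complements were used for $K_{s,t}$-minors by Steiner [15].

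## 2. Preliminaries

We write $|G|$ and $e(G)$ for the order and size of $G$. A *model* of $H$ in $G$ is a family of disjoint connected *branch sets*, one for each vertex of $H$, such that sets corresponding to adjacent vertices are joined by an edge. In a model of $K_{s,t}$ or $K^*_{s,t}$, the $s$ sets on one side are *centres* and the other $t$ sets are *leaves*. A *separation* is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$.

From now on, $s,t\ge2$ and $t\ge C_0s\ln t$, where $C_0$ is a sufficiently large absolute constant. In particular, $t$ is large.

**Lemma 2.1.** *(i) Every graph of average degree at least $4k$ has a $k$-connected subgraph.*

*(ii) If $t/3\le d\le t$, then every graph of average degree at least $d$ has a $K^*_{2s,r}$-minor with $r\ge d-t/100$.*

Part (i) is Mader's theorem [10], and part (ii) follows directly from Theorem 1.1(ii).

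A model is *$Z$-rooted* if each centre contains exactly one vertex of $Z$ and no leaf meets $Z$. The next lemma adapts an argument of Robertson and Seymour [14] for complete minors.

**Lemma 2.2.** *Let $k\ge1$, $r\ge2k$ and $Z\subseteq V(G)$, and let $G^+$ be obtained from $G$ by making $Z$ a clique. Suppose that $G^+$ has a $K^*_{2k,r}$-model in which at most $k$ branch sets meet $Z$. Call a separation $(A,B)$ of $G$ relevant if $Z\subseteq A$ and some branch set lies in $B\setminus A$. If every relevant separation has order at least $k$, then $G$ has a $Z$-rooted $K^*_{k,r-2k}$-model.*

**Proof.** We use induction on $|G|$. Since $(Z,V(G))$ is relevant, $|Z|\ge k$.

Suppose first that some relevant separation $(A,B)$ has order $k$ and $A\ne Z$. Put $Z'=A\cap B$, and note that $|B|<|G|$. By Menger's theorem, $G[A]$ has $k$ disjoint $Z$–$Z'$ paths.

Some centre avoids $Z'$. It is equal or adjacent to a branch set in $B\setminus A$, so it lies in $B\setminus A$. Hence every branch set meets $B$, and those meeting $A$ also meet $Z'$. Their intersections with $B$ therefore form a model in $G[B]$ once $Z'$ is made a clique, and at most $k$ of them meet $Z'$. A relevant separation $(A',B')$ for this model gives a relevant separation $(A\cup A',B')$ of $G$ of the same order. By induction, $G[B]$ has a $Z'$-rooted model, which we extend along the paths.

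Now assume that there is no such separation. Suppose that $uv$ is an edge with $u\notin Z$, where $u$ lies in no branch set or in the same branch set as $v$. Contract $u$ into $v$. A relevant separation of order less than $k$ in the new graph would lift to one in $G$ of order less than $k$, or of order $k$ with $u\in A\setminus Z$. Both are impossible, so induction applies.

We may thus assume that every vertex outside $Z$ is isolated or forms a branch set by itself. Let $U$ and $Y$ be the sets of centres and leaves outside $Z$. Then $|U|\ge k$ and $|Y|\ge r-k$. If a set $Q$ of fewer than $k$ vertices covered all edges leaving $Z$, then $(Z\cup Q,(V(G)\setminus Z)\cup Q)$ would be relevant. By König's theorem, there is a matching of size $k$ from $Z$ to $U\cup Y$. Add a different unmatched vertex of $U$ to each matching edge that ends in $Y$. This gives $k$ centres, and at least $r-2k$ vertices of $Y$ remain as leaves. $\square$

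**Lemma 2.3.** *There is an absolute constant $C_1$, independent of $C_0$, with the following property. Let $J$ be a $\lceil t/100\rceil$-connected graph with $|J|\le2t$, and let $z_1,\dots,z_s$ be distinct vertices. Then $J$ has disjoint connected dominating sets $X_1,\dots,X_s$ with $z_i\in X_i$ and $|X_i|\le C_1\ln t$.*

**Proof.** Having chosen $X_1,\dots,X_{i-1}$, delete them together with $z_{i+1},\dots,z_s$. Fewer than $t/200$ vertices are deleted. So the remaining graph $J'$ is connected, and every vertex of $J$ has at least $t/200$ neighbors in $J'$. In particular, $J'$ has diameter at most $1200$. With positive probability, $\lceil400\ln(2t)\rceil+1$ random vertices of $J'$ dominate $J$. Joining them to $z_i$ by shortest paths in $J'$ gives $X_i$. $\square$

## 3. Characterization of critical graphs

For a real number $D\ge t+2s-3$, let $f(n)=\frac D2(n-s+1)+\binom{s-1}2$. Then
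$$\tbinom n2-f(n)=\tfrac12(n-s+1)(n+s-2-D).\tag{2}$$
A $K_{s,t}$-minor free graph $G$ is *$D$-critical* if it is minor-minimal subject to $|G|\ge s-1$ and $e(G)>f(|G|)$. Since $f(n)<Dn/2$, such a graph exists whenever $d(s,t)>D$. Throughout this section, $G$ is $D$-critical and $N=|G|$.

**Lemma 3.1.** *We have $N\ge t+s$ and $\delta(G)>D/2$. Every edge lies in more than $D/2-1$ triangles, and $G$ is $s$-connected.*

**Proof.** The first inequality follows from (2). By minimality, deleting a vertex or contracting an edge loses more than $D/2$ edges. This gives the next two assertions.

Suppose that a minimum cut set $X$ has size $k<s$. Write $G=G_1\cup G_2$, where $G_1,G_2$ are proper induced subgraphs meeting in $X$. Let $G_i^+$ be obtained from $G_i$ by making $X$ a clique.

We claim that $G_1^+$ is a proper minor of $G$. This is clear if $k=0$. Otherwise, $G_2-X$ has minimum degree at least $t/3$, and so has a $K^*_{2k,2k}$-minor. Since $G$ is $k$-connected, Lemma 2.2 applies to $G_2$ with $Z=X$. It gives an $X$-rooted $K_k$-model, which proves the claim. The same holds for $G_2^+$. Hence
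$$e(G)\le f(|G_1|)+f(|G_2|)-\tbinom k2=f(N)+f(k)-\tbinom k2\le f(N)$$
by (2), a contradiction. $\square$

**Theorem 3.1.** $N<t+C_1s\ln t$.

**Proof.** By Theorem 1.1(ii), some vertex has degree at most $2t$. Its neighborhood has minimum degree greater than $D/2-1$, so it contains a $\lceil t/9\rceil$-connected subgraph. Choose a $\lceil t/100\rceil$-connected induced subgraph $J$ of largest order $b\le2t$. Then $b\ge t/9$.

Since $J$ has no $K_{s,t}$-minor, Lemma 2.3 gives $b<t+C_1s\ln t<2t$. By maximality, every vertex outside $J$ has fewer than $t/100$ neighbors in $J$. It remains to show that $J=G$.

Suppose not, and put $G'=G-V(J)$. If $b\ge0.6t$, we use $\delta(G')\ge0.49t$. If $b<0.6t$, then $e(J)\le0.3tb\le\frac t2(b-s)$, while $e(G)>\frac t2(N-s)$. In this case $G'$ has average degree at least $0.98t$. In both cases, Lemma 2.1(ii) gives a $K^*_{2s,r}$-minor in $G'$ with $r+b\ge1.08t$.

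As $G$ is $s$-connected, Lemma 2.2 gives a $V(J)$-rooted $K^*_{s,r-2s}$-model in $G$. Extend its centres inside $J$ by Lemma 2.3. Every unused vertex of $J$ becomes a further leaf. The number of leaves is now at least $r-2s+b-C_1s\ln t\ge t$, a contradiction. $\square$

Write $N=t+w$, let $F=\overline G$, and let $\bar d$ be the average degree of $F$. By (2),
$$2e(F)<(N-s+1)(N+s-2-D).\tag{3}$$
Together with Lemma 3.1 and Theorem 3.1, this gives
$$s\le w\le\frac t{100},\qquad \bar d\le w,\qquad D<t+s+w-\bar d,\qquad \Delta(F)\le N-\frac t2\le0.51N.\tag{4}$$

## 4. Proof of Theorems 1.2 and 1.3

We keep the notation of Section 3. For a vertex $z$, put $p_z=d_F(z)/N$, so that $\sum_zp_z=\bar d\le w$. Let $\nu(x)$ be the number of vertices with $p_z>x$. The following lemma is the main tool for the upper bounds.

**Lemma 4.1.** *Let $0<\varepsilon\le1/3$ and $0<x<1$, and let $\ell\ge20$ be an integer. Put $\omega=4wx^{\ell-1}\ln\frac1{\varepsilon x}$. If $\lfloor N/\ell\rfloor e^{-\omega}\ge4s$, then*
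$$w<s\ell+\nu(x)+2\varepsilon w+\omega.$$

**Proof.** For an $\ell$-set $X$, let
$$R(X)=\{z:\ p_z\le x,\ X\subseteq N_F(z)\}.$$
Define the *cost* of $X$ to be $\sum_{z\in R(X)}\ln\frac1{\varepsilon p_z}$. The cost is at least $|R(X)|$.

Choose $X=\{v_1,\dots,v_\ell\}$ uniformly at random. The function $y^{\ell-1}\ln\frac1{\varepsilon y}$ is increasing on $(0,1]$, so the expected cost is at most
$$\sum_{0<p_z\le x}p_z^\ell\ln\frac1{\varepsilon p_z}\le\frac\omega4.$$
Thus the cost exceeds $\omega$ with probability at most $1/4$.

The probability that $p_{v_1}>0.1$ is at most $10w/N\le0.1$. If $p_{v_1}\le0.1$, then by (4), $v_1$ has at least $0.3N$ common neighbors in $G$ with each $v_i$. Hence $G[X]$ is disconnected with probability at most $0.1+\ell\cdot0.7^{\ell-2}<1/4$. Taking $\lfloor N/\ell\rfloor$ random disjoint $\ell$-sets, we obtain disjoint connected $\ell$-sets $X_1,\dots,X_m$ of cost at most $\omega$, with $m\ge\frac12\lfloor N/\ell\rfloor$.

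Now form a random set $Z$ by including each vertex $z$ independently with probability $\varepsilon p_z$. For each $i$, the event $R(X_i)\subseteq Z$ has probability at least $e^{-\omega}$. Conditional on this event, $|Z\setminus R(X_i)|$ has mean at most $\varepsilon w$. Therefore
$$\Pr\big(R(X_i)\subseteq Z\text{ and }|Z|\le\omega+2\varepsilon w\big)\ge\tfrac12e^{-\omega}.$$
Since $\frac12me^{-\omega}\ge s$, some set $Z$ of size at most $\omega+2\varepsilon w$ contains $R(X_i)$ for $s$ indices $i$.

Use these $s$ sets $X_i$ as centres. Every other vertex $z\notin Z$ with $p_z\le x$ has a $G$-neighbor in each centre. There are fewer than $t=N-w$ such vertices, and the inequality follows. $\square$

**Lemma 4.2.** $w=O\big(s\ln(2+s/\ln t)\big)$, *with an absolute implied constant.*

**Proof.** Put $y=2+w/\ln t$. Take $x=0.6$, $\varepsilon=1/4$ and $\ell=\lceil20\ln y\rceil+20\le50\ln t$. Then $\nu(x)=0$ and
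$$\omega\le10^{-3}wy^{-10}\le10^{-3}y^{-9}\ln t.$$
If $t>s^3$, the hypothesis of Lemma 4.1 follows from $\omega\le\frac14\ln t$. If $t\le s^3$, then $y\ge s/\ln t\ge\ln t$. So $\omega\le1$, and the hypothesis follows from $t\ge C_0s\ln t$.

Thus $w<s\ell+0.501w$, that is, $w=O(s\ln y)$. Since $w\ge s$, we have $y\le\frac ws(2+s/\ln t)$. It follows that
$$\frac ws=O\Big(\ln\frac ws+\ln\Big(2+\frac s{\ln t}\Big)\Big),$$
which implies the lemma. $\square$

For the rest of this section, put $\Lambda=\ln(s/\ln t)$ and $L=s\Lambda$. We now give the construction.

**Lemma 4.3.** *For every $0<\varepsilon\le1/100$ there is $\Lambda_0$ such that, if $\Lambda\ge\Lambda_0$ and $L\le\varepsilon t$, then $d(s,t)\ge t+(\beta-8\varepsilon)L$.*

**Proof.** Let $m=\lfloor L/\ln2\rfloor$ and $u=\lceil\varepsilon L\rceil$, so that $u/m\ge\varepsilon/2$. Take a clique $A$ of order $t-3u$ and an independent set $\{z_1,\dots,z_m\}$. Independently for each $i$ and each $v\in A$, omit the edge $vz_i$ with probability $e^{-L/i}$, and include it otherwise. Call the resulting graph $G_0$.

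**Claim 4.1.** *The probability that $G_0$ has a $K_{s,t}$-minor is at most $e^{-L}$.*

*Proof.* Consider a model whose centres contain $a$ vertices of $A$ in total. At most $t-3u-a$ leaves meet $A$, and every other leaf is a single vertex $z_i$. So $a+3u\le m$, and at least $u$ leaves are vertices $z_i$ with $i>a+2u$. Also, at least $su/(a+u)\ge\varepsilon s/2$ centres have at most $(a+u)/s$ vertices in $A$.

Put $k=\lceil\varepsilon s/2\rceil$. We have obtained an integer $a$, disjoint sets $A_1,\dots,A_k\subseteq A$ of size at most $(a+u)/s$, and a set $I$ of $u$ indices greater than $a+2u$. Every $z_i$ with $i\in I$ has a neighbor in every $A_j$. These data can be chosen in at most $mt^m2^m\le e^{5L\ln t}$ ways.

Fix one choice. For $i\in I$, the probability that $z_i$ has no neighbor in $A_j$ is at least
$$\exp\Big(-\Lambda\frac{a+u}{a+2u}\Big)\ge e^{-(1-\varepsilon/2)\Lambda}=e^{\varepsilon\Lambda/2}\,\frac{\ln t}s.$$
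These $ku$ events are independent. So the probability that none occurs is at most $\exp(-\frac12\varepsilon^2e^{\varepsilon\Lambda/2}L\ln t)$. The union bound proves the claim for large $\Lambda_0$. $\square$

The functions $e^{-1/y}$ and $1/\ln(1/x)$ are inverse to each other. Hence
$$\sigma:=\sum_{i=1}^me^{-L/i}\le L\int_0^{1/\ln2}e^{-1/y}\,dy+\frac12=\frac L2\Big(\frac1{\ln2}-\beta\Big)+\frac12.$$
By Markov's inequality, at most $(1+\varepsilon)t\sigma$ edges are omitted with probability at least $\varepsilon/2>e^{-L}$. Since $|G_0|=t+m-3u\ge t$, some $K_{s,t}$-minor free outcome has average degree at least
$$t+m-3u-1-\frac{m^2}t-2(1+\varepsilon)\sigma\ge t+(\beta-7\varepsilon)L-6.$$
The lemma follows for large $\Lambda_0$. $\square$

**Proof of Theorem 1.3.** Whenever $t+2s-3\le D<d(s,t)$, there is a $D$-critical graph, and $D<t+s+w$ by (4). So Lemma 4.2 gives the upper bound.

For the lower bound, take $\varepsilon=1/100$, and note that $L\le s\ln t\le\varepsilon t$. If $\Lambda\ge\Lambda_0$, then Lemma 4.3 gives $d(s,t)\ge t+L/2$. Otherwise $\ln(2+s/\ln t)$ is bounded, and $d(s,t)\ge t+2s-3\ge t+s/2$ suffices. $\square$

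**Proof of Theorem 1.2.** The assumptions imply that $\Lambda\to\infty$ and $L\le s\ln t=o(t)$. Hence Lemma 4.3 gives the lower bound.

For the upper bound, take a $D$-critical graph with $D=d(s,t)-1$. By Lemma 4.2, $w=O(L)$. Fix $0<\varepsilon\le1/3$ and $0<x\le1/2$, and let
$$\ell=\Big\lceil\frac{(1+\varepsilon)\Lambda}{\ln(1/x)}\Big\rceil+1=O(\ln t).$$
Then $\omega=O(\Lambda e^{-\varepsilon\Lambda}\ln t)$. This is always $o(\ln t)$, and it is $o(1)$ when $t\le s^3$. As in the proof of Lemma 4.2, the hypothesis of Lemma 4.1 holds. Since $\omega=o(L)$ and $\varepsilon$ is arbitrary, we obtain
$$\nu(x)\ge w-\frac L{\ln(1/x)}-o(L)\qquad\text{for every fixed }x\in(0,1/2].\tag{5}$$

Fix a small $\tau>0$, and let $Q=\{z:p_z>\tau\}$. Then $|Q|\le w/\tau$, so $|Q|^2/N=o(L)$. Counting the edges of $F$ that meet $Q$, we get
$$\bar d\ge2\sum_{z\in Q}p_z-\frac{|Q|^2}N\ge2\int_\tau^{1/2}\nu(x)\,dx-o(L).$$
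Since $\nu$ is monotone, (5) holds uniformly on $[\tau,1/2]$. Thus $\bar d\ge(1-2\tau)w-\beta L-o(L)$. By (4),
$$D<t+s+w-\bar d\le t+\beta L+2\tau w+o(L).$$
Letting $\tau\to0$ completes the proof. $\square$

## 5. Proof of Theorem 1.4

Let $s=4$, and suppose that the bound fails for arbitrarily large $t$. For each such $t$, take a $(t+5)$-critical graph $G$, and write $N=t+4+q$. By Lemma 4.2, $q$ is bounded. Passing to a subsequence, we may assume that $q\ge0$ is fixed. By (3) and (4),
$$2e(F)<(q+1)(N-3),\qquad\Delta(F)\le N/2+O(1).\tag{6}$$
Throughout this section, adjacency and degrees refer to $F$.

An *operation* either deletes a vertex or *merges* two non-adjacent vertices into one vertex, which is adjacent precisely to their common neighbors. Merging corresponds to contracting an edge of $G$. A set is *closed* if no edge leaves it. If at most $q$ operations produce a closed $4$-set, then $G$ has a $K_{4,t}$-minor. We shall reach this contradiction for every $q$.

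Two vertices are *distant* if their distance is at least three. Merging them removes both and creates an isolated vertex. Also, if two non-adjacent vertices outside a set $S$ have no common neighbor in $S$, then merging them removes both from the neighborhood of $S$.

**Lemma 5.1.** $q\ge2$.

**Proof.** If $q=0$, then $F$ has four isolated vertices by (6). Let $q=1$. Then $F$ has four tree components. If each has at most two vertices, some of them have total order four.

Otherwise one of them has a $2$-set with exactly one outside neighbor $x$, as is seen at the end of a longest path. Take a vertex $v$ of degree at most one in a second tree. Merge $x$ with the neighbor of $v$, or with a vertex of a third tree if $v$ is isolated. The $2$-set, $v$ and the new vertex form a closed $4$-set. $\square$

Let $n_i$ be the number of vertices of degree $i$. Passing to a subsequence, assume that $n_i/N\to\pi_i$ for every $i$. Then $\sum_i i\pi_i<\infty$. Choose $M=M(N)\le\ln N$ tending to infinity so slowly that $\sum_{i\le M^{10}}i\,|n_i/N-\pi_i|\to0$. It follows that
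$$\text{any }o(N)\text{ vertices of degree at most }M^{10}\text{ have degree sum }o(N).\tag{7}$$

We say *few* for $o(N)$, and *almost all* for all but few. If a property does not hold for few vertices, we pass to a subsequence on which it holds for *many*, that is, $\Omega(N)$ vertices.

Call a vertex *light* if its degree is at most $M$, and *heavy* otherwise. Few vertices are heavy. Let $F_0$ and $F_1$ be the subgraphs induced by the light and the heavy vertices, respectively. Light vertices are *far* if their distance in $F_0$ exceeds six. A light vertex with $h$ heavy and $c$ light neighbors has *type* $(h,c)$ and *weight* $2h+c$. By (6),
$$\sum_{v\text{ light}}\operatorname{weight}(v)+2e(F_1)=2e(F)<(q+1)N.\tag{8}$$

We use three observations repeatedly.

**(P1)** *If a set contains few vertices, all light, then few vertices lie within distance ten of it in $F_0$.* This follows by iterating (7).

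**(P2)** *Any set of many light vertices contains $\Omega(N/M^6)$ pairwise far vertices. If each vertex of the set has a specified heavy neighbor, then the set contains any fixed number of pairwise far vertices with the same specified neighbor.* The first assertion follows greedily. By (7), few of the vertices have a heavy neighbor of degree at most $M^{10}$. There are $O(N/M^{10})$ other heavy vertices, so one is specified $\Omega(M^{10})$ times. Now choose greedily again.

**(P3)** *If many light vertices have $h=0$, then every light vertex is distant from many vertices. If almost all have $h=0$, then this holds for heavy vertices too.* Indeed, a light vertex is distant from every far vertex with $h=0$. The second assertion follows from (P1).

When (P3) applies to a vertex $x$, we can *absorb* $x$ by merging it with a distant vertex not otherwise in use.

**Lemma 5.2.** *Few vertices have type $(1,0)$. If $h\in\{0,1\}$ and $q\ge h+2$, then few vertices have type $(h,0)$ or $(h,1)$.*

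**Proof.** Otherwise, take four pairwise far vertices of the given type, with the same heavy neighbor if they have one. Delete that neighbor. If they have light neighbors, two merges remove these four neighbors. $\square$

Let $v$ have type $(h,2)$, with light neighbors $a$ and $b$. Let $T(a)$ and $T(b)$ be their sets of heavy neighbors not adjacent to $v$. Call $v$ *loose* if one of these sets is empty, or if they are distinct singletons.

**Lemma 5.3.** *If $h\in\{0,1\}$ and $q\ge h+2$, then few vertices of type $(h,2)$ are loose.*

**Proof.** Otherwise, take two far vertices $v,v'$ that are loose for the same reason, with the same heavy neighbor if $h=1$. Delete that neighbor. Their light neighbors can be labeled $a,b$ and $a',b'$ so that $T(a)\cap T(b')=T(b)\cap T(a')=\varnothing$. The pairs $a,b'$ and $b,a'$ are now distant. Merging them produces four isolated vertices. $\square$

**Lemma 5.4.** *Let $v$ be a light vertex in no triangle of $F_0$. Suppose that every vertex within distance five of $v$ in $F_0$ has exactly two light neighbors, and has all its heavy neighbors in a set $P$ of heavy vertices. Then $|P|+1$ operations produce a closed $4$-set.*

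**Proof.** Delete $P$. If the component of $v$ is $C_4$ or $C_5$, delete at most one vertex. If it is $C_6$, merge two opposite vertices. Otherwise, merge the ends of a six-vertex path starting at $v$. $\square$

**Lemma 5.5.** *Suppose that $e(F_1)=o(N)$, and let $\Gamma$ be a loopless multigraph on $V(F_1)$ with many edges. Then $\Gamma$ has four parallel edges, or some vertex has four distinct $\Gamma$-neighbors that are pairwise non-adjacent in $F$.*

**Proof.** If all multiplicities are at most three, the underlying simple graph has many edges. From it, repeatedly delete any vertex $x$ of current degree less than $4(d_{F_1}(x)+1)$. Only $o(N)$ edges are lost. In the remaining graph, take a vertex of maximum degree $\Delta$. Each of its $\Delta$ neighbors $x$ satisfies $d_{F_1}(x)+1\le\Delta/4$, so four of them can be chosen greedily. $\square$

**Lemma 5.6.** $q\le3$.

**Proof.** Suppose that $q\ge4$. By (8), many light vertices have weight at most $q+1$. By (P2) and the sunflower lemma [4], there is a set $A$ of at least $M^2$ pairwise far such vertices whose neighborhoods pairwise intersect in the same set $T$. Every vertex of $T$ is heavy, so $|T|\le(q+1)/2$.

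If $q=4$ and $|T|=2$, each vertex of $A$ has at most one further neighbor, which is light. Take four vertices of $A$, delete $T$, and remove their other neighbors by at most two operations.

In every other case, $\lfloor|T|/2\rfloor\le q-4$. By (6), the average number of neighbors in $T$ is at most $|T|/2+o(1)$. Hence there are four light vertices $y_1,\dots,y_4$ with the same neighborhood $T'$ in $T$, where $|T'|\le\lfloor|T|/2\rfloor$. After deleting $T'$, each $y_i$ is distant from all but at most $2M+1$ vertices of $A$. Four merges now produce four isolated vertices. $\square$

**Lemma 5.7.** $q\ne3$.

**Proof.** Suppose that $q=3$. If many vertices have type $(0,c)$ with $c\le3$, take one of them, say $v$. Absorb its neighbors, and absorb further light vertices until three operations have been used. This produces four isolated vertices.

So by Lemma 5.2, few vertices have weight less than four. Now (8) shows that almost all vertices have weight exactly four, and that $e(F_1)=o(N)$.

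Suppose that many vertices have type $(2,0)$. Regard their neighborhoods as edges of $\Gamma$, and apply Lemma 5.5. If four have the same neighborhood, delete that neighborhood. Otherwise there are $v_1,\dots,v_4$ with $N_F(v_i)=\{u,x_i\}$, where the $x_i$ are distinct and pairwise non-adjacent. Delete $u$, merge $x_1$ with $v_3$, and merge $x_2$ with $v_4$. Then $v_1$, $v_2$ and the two new vertices are isolated.

Suppose that many vertices have type $(1,2)$. By (P1) and Lemma 5.3, we can choose one such that all vertices within distance ten of it in $F_0$ have weight four and none is loose. Its light neighbors then have type $(1,2)$, and they share a heavy neighbor different from its own. Repeating this argument, we see that two heavy neighbors alternate along a path or an even cycle. So Lemma 5.4 applies with $|P|=2$.

Thus almost all vertices have type $(0,4)$, and every vertex can be absorbed. By (6), some vertex has degree at most three. Absorbing its neighbors as in the first paragraph gives a contradiction. $\square$

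**Proof of Theorem 1.4.** By Lemmas 5.1, 5.6 and 5.7, we have $q=2$. Let $v$ have type $(1,1)$, with heavy neighbor $u$ and light neighbor $x$. Call $v$ *bad* if one of the following holds:

- $x$ has type $(0,2)$;
- $x$ has type $(1,1)$ and is adjacent to $u$;
- another vertex of type $(1,1)$ is adjacent to both $u$ and $x$.

**Claim 5.1.** *Few vertices are bad.*

*Proof.* A bad vertex $v$ lies in a light $2$-set whose outside neighbors are $u$ and at most one light vertex. All these light vertices are within distance two of $v$ in $F_0$. If many vertices are bad, take two far ones with the same $u$. Deleting $u$ and performing at most one further operation closes the union of their $2$-sets. $\square$

**Claim 5.2.** *Almost all vertices have type $(0,3)$ or $(1,1)$, and $e(F_1)=o(N)$.*

*Proof.* Give each light vertex the charge $2h+c-3$. By (8), the total charge is at most $o(N)-2e(F_1)$. Let every light vertex with $h\ge1$ and weight at least four send $1/2$ to each neighbor of type $(0,2)$.

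A sender keeps at least $2h+c/2-3\ge0$. Its final charge is zero only if it has type $(1,2)$ and both its light neighbors have type $(0,2)$. By Lemma 5.3 and Claim 5.1, all but few vertices of type $(0,2)$ receive $1$. Together with Lemma 5.2, this shows that few final charges are negative.

All final charges are multiples of $1/2$ and are at least $-3$. Therefore $e(F_1)=o(N)$, and almost all final charges are zero. A vertex of final charge zero has type $(0,2)$, $(0,3)$ or $(1,1)$, or is a sender of type $(1,2)$ as described above.

Suppose that many vertices have type $(0,2)$. By (P1), we can choose one such that no vertex within distance ten of it in $F_0$ is loose, is bad, or has nonzero final charge. Around it, the types $(0,2)$ and $(1,2)$ alternate, and only one heavy neighbor occurs. Then Lemma 5.4 applies with $|P|=1$. Hence few vertices have type $(0,2)$, and consequently few have type $(1,2)$. $\square$

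**Claim 5.3.** *Few vertices have type $(1,1)$.*

*Proof.* Suppose first that many edges have both ends of type $(1,1)$. By Claim 5.1, for all but few of these edges the two ends have different heavy neighbors. Apply Lemma 5.5 to these pairs of heavy vertices. If two pairs coincide, delete both heavy vertices. Otherwise, take pairs $\{u,x_1\}$ and $\{u,x_2\}$ with $x_1x_2\notin E(F)$, delete $u$, and merge $x_1$ with $x_2$. In both cases, the ends of two edges form a closed $4$-set.

Suppose next that many vertices $v$ of type $(1,1)$ have a neighbor $x$ of type $(0,3)$. By (P1) and the previous claims, for all but few of them, $v$ is the only common neighbor of $x$ and the heavy neighbor of $v$. Choose three pairwise far such vertices $v_i$, with $N_F(v_i)=\{u,x_i\}$. Merge $u$ with $x_1$, and merge $x_2$ with $x_3$. The first new vertex and $v_1,v_2,v_3$ form a closed $4$-set.

By Claim 5.2 and (P1), these two cases cover all but few vertices of type $(1,1)$. $\square$

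Thus almost all vertices have type $(0,3)$. Every vertex can be absorbed, and there is a vertex $v$ such that all vertices within distance ten of $v$ have degree three.

Suppose that a triangle $S$ lies within distance five of $v$. It has at most three outside neighbors, no two of which have a common neighbor in $S$. If they form a triangle, the component has six vertices, and we delete two of them. Otherwise, at most one operation leaves $S$ with at most one outside neighbor. Absorb that neighbor, or any vertex outside $S$ if none remains. Then $S$ and the new isolated vertex form a closed $4$-set.

Suppose that there is no such triangle, but a $4$-cycle $S$ lies within distance three of $v$. Each vertex of $S$ has exactly one outside neighbor. These neighbors induce a triangle-free graph with at most four vertices and maximum degree at most two. So they can be split into two independent sets of size at most two, and two operations close $S$.

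In the remaining case, take a neighbor $v'$ of $v$. Neither vertex lies on a cycle of length at most four. Merge the two other neighbors of $v$, and merge the two other neighbors of $v'$. The new vertices are adjacent only to $v$ and to $v'$, respectively. Together with $v$ and $v'$, they form a closed $4$-set.

This final contradiction proves the bound. By (1), it is attained by $K_3\nabla pK_t$. $\square$

## References

For Menger's and König's theorems, and for a proof of Lemma 2.1(i), see [3].

[1] B. Bollobás, P. Catlin, P. Erdős, Hadwiger's conjecture is true for almost every graph, *European J. Combin.* 1 (1980) 195–199.

[2] M. Chudnovsky, B. Reed, P. Seymour, The edge-density for $K_{2,t}$ minors, *J. Combin. Theory Ser. B* 101 (2011) 18–46.

[3] R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.

[4] P. Erdős, R. Rado, Intersection theorems for systems of sets, *J. London Math. Soc.* 35 (1960) 85–90.

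[5] A. V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, *Combinatorica* 4 (1984) 307–316.

[6] A. V. Kostochka, N. Prince, On $K_{s,t}$-minors in graphs with given average degree, *Discrete Math.* 308 (2008) 4435–4445.

[7] A. V. Kostochka, N. Prince, Dense graphs have $K_{3,t}$ minors, *Discrete Math.* 310 (2010) 2637–2654.

[8] A. V. Kostochka, N. Prince, On $K_{s,t}$-minors in graphs with given average degree, II, *Discrete Math.* 312 (2012) 3517–3522.

[9] D. Kühn, D. Osthus, Forcing unbalanced complete bipartite minors, *European J. Combin.* 26 (2005) 75–81.

[10] W. Mader, Existenz $n$-fach zusammenhängender Teilgraphen in Graphen genügend großer Kantendichte, *Abh. Math. Sem. Univ. Hamburg* 37 (1972) 86–97.

[11] J. S. Myers, The extremal function for unbalanced bipartite minors, *Discrete Math.* 271 (2003) 209–222.

[12] J. S. Myers, A. Thomason, The extremal function for noncomplete minors, *Combinatorica* 25 (2005) 725–753.

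[13] V. Nikiforov, The spectral radius of graphs with no $K_{2,t}$ minor, *Linear Algebra Appl.* 531 (2017) 510–515.

[14] N. Robertson, P. Seymour, Graph minors. XIII. The disjoint paths problem, *J. Combin. Theory Ser. B* 63 (1995) 65–110.

[15] R. Steiner, Disproof of a conjecture by Woodall on the choosability of $K_{s,t}$-minor-free graphs, 2022.

[16] M. Tait, The Colin de Verdière parameter, excluded minors, and the spectral radius, *J. Combin. Theory Ser. A* 166 (2019) 42–58.

[17] A. Thomason, An extremal function for contractions of graphs, *Math. Proc. Cambridge Philos. Soc.* 95 (1984) 261–265.

[18] A. Thomason, The extremal function for complete minors, *J. Combin. Theory Ser. B* 81 (2001) 318–338.

[19] M. Wales, The extremal function for structured sparse minors, arXiv:2110.08008.

[20] M. Zhai, H. Lin, Spectral extrema of $K_{s,t}$-minor free graphs—On a conjecture of M. Tait, *J. Combin. Theory Ser. B* 157 (2022) 184–215.
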